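# A counterexample to Austin's conjecture on commuting contractive families

Claude

*Autonomous unpublished manuscript*

**Abstract.** A finite family of self-maps of a metric space is *contractive* if every pair of points is contracted, by a uniform factor, by some member of the family. Austin conjectured that every commuting contractive family of continuous maps on a complete metric space has a common fixed point, and he proved this for two maps. We show that the conjecture is false for three maps. We also show that the Generalized Banach Contraction Theorem fails for two commuting generators, with any contraction factor. In the positive direction, we prove Austin's conjecture for any number of Lipschitz maps.

## 1. Introduction

Let $(X,d)$ be a nonempty complete metric space and let $0<\lambda<1$. A family $\{f_1,\dots,f_n\}$ of continuous self-maps of $X$ is **$\lambda$-contractive** if
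$$\min_i d(f_ix,f_iy)\le\lambda\, d(x,y)\qquad\text{for all }x,y\in X.$$
It is **contractive** if this holds for some $\lambda<1$.

Stein [9] conjectured that some composition of members of a contractive family has a fixed point. Austin [2] disproved this, and Milićević [6] disproved it on compact spaces. Both examples are built on a free noncommutative semigroup, which left the following problem.

**Conjecture** (Austin [2]). *Every commuting contractive family has a common fixed point.*

The best previous results, all positive, are these.

- The conjecture holds for $n=2$, for compact $X$, and for uniformly continuous maps on bounded $X$ (Austin [2]).
- It holds for $n=3$ when $\lambda<10^{-23}$ (Milićević [7]).
- It holds for families $\{f,f^2,\dots,f^n\}$. This is the Generalized Banach Contraction Theorem, conjectured in [3] and proved in [4], and without continuity in [1, 5].
- For commuting Lipschitz maps whose constants satisfy certain restrictions, some composition has a fixed point (Stein [9]; see [2, §3]).

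Milićević [6] further conjectured that commutativity can be replaced by polynomial growth of the generated semigroup. Austin's conjecture also motivated the bounded-diameter versions of Ryser's conjecture; see [8].

We prove three theorems.

**Theorem A.** *There is a bounded metric on $\mathbb Z^3$, in which every Cauchy sequence is eventually constant, such that the three translations $x\mapsto x+e_i$ form a contractive family.*

This space is complete and discrete. The three maps are commuting homeomorphisms, and no composition of them has a fixed point. Adding further translations preserves contractivity, so **Austin's conjecture holds for $n$ maps if and only if $n\le2$**. In particular, some restriction on $\lambda$ is necessary in [7].

**Theorem B.** *There is an absolute constant $J$ with the following property. For every $\lambda\in(0,1)$ there is a bounded ultrametric on $\mathbb Z^2$, in which every Cauchy sequence is eventually constant, such that*
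$$\{f^ig^j:1\le i,j\le J\}$$
*is $\lambda$-contractive, where $f$ and $g$ are the two unit translations.*

Thus the Generalized Banach Contraction Theorem does not extend from one generator to two. Moreover, for all sufficiently large $n$, Austin's conjecture fails for every $\lambda$.

In both theorems there are $O(m^2)$ distinct compositions of length $m$. So Milićević's polynomial growth conjecture fails even if its conclusion is weakened to "some composition has a fixed point".

**Theorem C.** *Every finite commuting contractive family of Lipschitz maps on a nonempty complete metric space has a unique common fixed point.*

Here there is no restriction on $n$, on $\lambda$, on the Lipschitz constants, or on the diameter of the space.

**Idea of the construction.** As in [6], we define the metric by ordering a family of sets and giving them geometrically decreasing diameters. Every pair in one set must be translatable into a later set. Our sets are disjoint, which rules out nontrivial Cauchy sequences.

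Two lattice points that are congruent modulo a large power of $2$ can be steered as a single point. Once they are found to differ, a binary digit names one of them the *leader* and the other the *follower*. They then travel along parallel lines whose positions encode digits of their difference. The leader's line records enough digits to decide when both should turn. The follower's line records enough to ensure that two leaders in the same set are again congruent modulo a large power of $2$.

Section 2 carries this out with the help of finitely many auxiliary states. Section 3 removes the states and proves Theorem B. Section 4 simulates the system using unit steps in $\mathbb Z^3$. Section 5 proves Theorem C and is independent of the rest.

## 2. Cells in the plane

A **form** is one of the three linear maps on $\mathbb Z^2$
$$\xi_1z=z_1-z_2,\qquad \xi_2z=z_1-2z_2,\qquad \xi_3=\xi_1+\xi_2 .$$
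Their kernels are generated by $s_\xi=(1,1),(2,1),(3,2)$, respectively. Any two distinct forms $\xi,\eta$ are coordinates on $\mathbb Z^2$, and $\eta s_\xi=\pm1$. If $v\notin2\mathbb Z^2$, exactly two of the forms are odd at $v$.

A **cell system** consists of the following data.

- There is a finite set $Q$ of *modes*, each declared *flat* or *guided*.
- Each mode $q$ has a family of pairwise disjoint subsets of $\mathbb Z^2$, called its *cells*.
- Each mode $q$ has a positive integer *rank function* $r_q$ on the union of its cells. It is bounded on each cell, and constant on each cell if $q$ is flat.
- Each guided mode has a form $\xi$ and disjoint sets $Y^0$ (*leaders*) and $Y^1$ (*followers*). Both are unions of level sets of $\xi$, and together they contain all cells of the mode.

A pair $x,y$ in a cell of mode $q$ **advances by $s$ to $q'$** if $x+s$ and $y+s$ lie in one cell of mode $q'$ and
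$$\min\{r_{q'}(x+s),r_{q'}(y+s)\}>\min\{r_q(x),r_q(y)\}.$$
We allow $x=y$.

**Proposition 1.** *There is a cell system with the following properties.*

**(P0)** *One flat mode has the single cell $\mathbb Z^2$, called the start cell.*

**(P1)** *Every pair in a flat cell advances by some $s_\xi$ to some mode. If that mode is guided, then $\xi$ is its form, and the pair consists of one leader and one follower.*

**(P2)** *Every guided mode $g$, with form $\xi$, has two associated flat modes $g_1,g_2$. Every pair in a cell of $g$ advances by $s_\xi$ to $g$, or by $0$ to $g_1$ or $g_2$.*

**Proof.**

*Codes.* For a binary word $\mu$, let $[\mu]$ be the residue class modulo $2^{|\mu|}$ whose binary digits, least significant first, are $\mu$. Let $\mu_0$ be the empty word, let $\mu_m=0^{m-1}1$ for $m\ge1$, and put $T_m=[\mu_m]$.

Fix an injection $(j,u)\mapsto\langle j,u\rangle$ from $\mathbb Z\times\mathbb Z^2$ to the nonnegative integers. For $m,j\ge0$ and integer vectors $u\in[0,16^j)^2$ and $w\in[0,2^j)^2$, define *code sets* as follows. For $j=0$,
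$$L(m,0,0)=[\mu_m0],\qquad F(m,0,0)=[\mu_m1].$$
For $j\ge1$,
$$L(m,j,u)=\{t\in[\mu_m0]:\nu_3(t)=\langle j,u\rangle\},\qquad F(m,j,w)=[\mu_m1^j0\bar w].$$
Here $\nu_3$ is the $3$-adic valuation, and $\bar w$ lists the $2j$ binary digits of $w$.

These sets have *type* $\theta=(\min(m,1),\min(j,1))$ and *level* $k=m+\max(j,1)$. There are four types, and the code sets of any one type are pairwise disjoint. Let $G_\theta(k)$ be the union of the code sets of type $\theta$ and level $k$. Then
$$T_m=G_\theta(m+1)\qquad\text{for }\theta=(\min(m,1),0).\tag{1}$$

*Cells.* We define the cells and give each of their points a label in $\mathbb Z^3$. The start cell has label $(0,6,0)$.

There are flat modes $(\mathsf A,\xi,\theta)$ and $(\mathsf B,\xi)$. For $k\ge1$ and $a\in(\mathbb Z/2^k)^2$, their cells are, respectively,
$$\{z\equiv a \ (\mathrm{mod}\ 2^k):\xi z\in G_\theta(k)\}\qquad\text{and}\qquad\{z\equiv a\ (\mathrm{mod}\ 2^k):\xi z\in T_k\}.$$
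Let $\tau<2^k$ be the least $t\ge0$ such that $\eta(a+ts_\xi)\in T_k$ for some form $\eta\neq\xi$. The labels of these two cells are $(k,5,-\tau)$ and $(k,6,-\tau)$.

The guided modes are $g=(\xi,\eta,\theta,b)$, where $\xi\ne\eta$ and $b\in\{0,\dots,15\}^2$. The form of $g$ is $\xi$. A point $z$ is a leader if $\xi z$ lies in an $L$-set of type $\theta$, and a follower if $\xi z$ lies in an $F$-set of type $\theta$.

The cells of $g$ are indexed by $(m,j,w,a)$, where $(m,j)$ has type $\theta$, $w\in[0,2^j)^2$, and $a\in(\mathbb Z/N)^2$ with $N=2^m16^{j+1}$. Write $u^+=u+16^jb$. The cell consists of:

- the followers $y$ with $\xi y\in F(m,j,w)$ and $y\equiv a\pmod N$;
- the leaders $x$ with $\xi x\in L(m,j,u)$ for some $u$ such that $u\equiv w\pmod{2^j}$, both $\xi u^+$ and $\eta u^+$ are odd, and $x+2^mu^+\equiv a\pmod N$.

These cells are disjoint, because $\xi z$ determines the code set and then $z$ determines $a$. Translation by $s_\xi$ maps the cell $(m,j,w,a)$ onto the cell $(m,j,w,a+s_\xi)$.

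Call a leader $x$ in this cell *finished* if
$$\eta(x+2^mu^+)\in F(m,j+1,\,u^+\bmod 2^{j+1})\quad\text{and}\quad \eta x\in L(m,j+1,u^+).\tag{2}$$
The first condition prescribes $\eta x$ modulo $2^{m+3j+4}$, which divides $N$. Since $\eta u^+$ is odd, it implies $\eta x\in[\mu_m0]$. The second condition then only prescribes $\nu_3(\eta x)$.

By the Chinese remainder theorem there is therefore a least $\tau(x)\ge0$ such that $x+\tau(x)s_\xi$ is finished, and $\tau(x)$ is bounded in terms of $m$ and $j$. Put $\tau=-1$ on followers. With $k=m+\max(j,1)$, the label of a point is $(k,1,-\tau)$ if $j=0$, and $(k,3,-\tau)$ if $j\ge1$.

Finally, each cell $C$ of $g$ gives a cell in each of two new flat modes:

- the cell of $g_1$ consists of the followers and finished leaders of $C$;
- the cell of $g_2$ consists of all leaders of $C$.

Both have label $(k,2,0)$ if $j=0$, and $(k,4,0)$ if $j\ge1$.

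Only finitely many labels have a given first entry. Enumerate all labels in lexicographic order, and let the rank of a point be the position of its label. This defines a cell system satisfying (P0).

*Verification of (P2).* If a pair contains an unfinished leader and no finished leader, translation by $s_\xi$ lowers the larger value of $\tau$. Such a pair advances to $g$. Every other pair lies in the corresponding cell of $g_1$ or $g_2$, which has higher rank.

*Verification of (P1).* Let $x,y$ lie in a flat cell.

1. Suppose it is an $\mathsf A$-cell or $\mathsf B$-cell with $\tau>0$. The pair advances by $s_\xi$ to the same mode.

2. Suppose it is an $\mathsf A$-cell with $\tau=0$. Then $\eta x,\eta y\in T_k$ for some $\eta$, and the pair advances by $s_\eta$ to $(\mathsf B,\eta)$.

3. Suppose it is a $\mathsf B$-cell with $\tau=0$, and put $m=k$; or suppose it is the start cell, and put $m=0$. Then $v=(y-x)/2^m$ is integral, and at least two forms send both points into $T_m$.

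   If $v\in2\mathbb Z^2$, take such a form $\xi$. By (1), the pair advances by $s_\xi$ to an $\mathsf A$-cell of level $m+1$.

   Otherwise one such form $\xi$ is odd at $v$. Let $\eta$ be the other form that is odd at $v$. After interchanging the points if necessary, $\xi x\in[\mu_m0]$ and $\xi y\in[\mu_m1]$. Put $b=(y-x)/2^m\bmod16$. The pair advances by $s_\xi$, as leader and follower, to a guided cell with parameters $m$ and $j=0$. This cell has level $m+1$.

4. Suppose it is a cell of $g_1$ or $g_2$ and the two points have the same role. Two followers are congruent modulo $N$, and so are two leaders if $j=0$. If $j\ge1$, two leaders are both congruent to $a-2^mw$ modulo $2^{m+j}$. In all cases $x\equiv y\pmod{2^k}$ and $\xi x,\xi y\in G_\theta(k)$. The pair advances by $s_\xi$ to $(\mathsf A,\xi,\theta)$.

5. Suppose it is a cell of $g_1$, with $x$ a finished leader and $y$ a follower. Then $y\equiv x+2^mu^+\pmod N$. By (2),
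$$\eta x\in L(m,j+1,u^+),\qquad \eta y\in F(m,j+1,\,u^+\bmod2^{j+1}).$$
Choose $b'\in\{0,\dots,15\}^2$ with
$$(y-x)/2^m\equiv u^++16^{j+1}b'\pmod{16^{j+2}}.$$
The pair advances by $s_\eta$, as leader and follower, to a cell with parameters $(m,j+1)$ in the mode $(\eta,\xi,\theta',b')$, where $\theta'$ is the type of $(m,j+1)$. The rank does increase: the level increases if $j\ge1$, and the second entry of the label increases from $2$ to $3$ if $j=0$. ∎

## 3. Separating the modes

Cells of different modes may overlap. We separate them by rescaling and adding offsets.

**Lemma 2.** *Let $Z\subset\mathbb Z^2$ be nonempty and $p\mathbb Z^2$-periodic. There is a constant $C_0$ such that, for arbitrarily large multiples $\Delta$ of $2p$, there are finite sets $\Omega_q\subset Z$, for $q\in Q$, with the following properties.*

**(O1)** *The point $\Delta z+o$, where $z\in\mathbb Z^2$ and $o\in\Omega_q$, determines $q$, $z$ and $o$.*

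**(O2)** *$\Omega_q-\Omega_q+\Delta\mathbb Z^2=Z-Z$.*

**(O3)** *For $o,o'\in\Omega_q$ and $q'\in Q$ there is $\sigma\in p\mathbb Z^2$ with $\|\sigma\|_\infty\le C_0$ and $o+\sigma,\,o'+\sigma\in\Omega_{q'}$.*

**(O4)** *$|\xi(o-o')|\le\frac23\Delta+C_0$ for all $o,o'\in\Omega_q$ and all forms $\xi$.*

**Proof.** We use the classical difference set $\{1,2,4\}$ modulo $7$. Assign distinct sign vectors $\varepsilon(q)\in\{\pm1\}^\ell$ to the modes, and put
$$E_q=\Big\{\sum_{i=0}^{\ell-1}\varepsilon_i(q)a_i7^i:a_i\in\{1,2,4\}\Big\}.$$
The numbers $\pm1,\pm2,\pm4$ are distinct modulo $7$. So the residue of such a sum modulo $7^\ell$ determines $q$ and all the $a_i$. Also
$$E_q-E_q=\Big\{\sum_{i=0}^{\ell-1} c_i7^i:|c_i|\le3\Big\}.$$
This set does not depend on $q$, and it meets every residue class modulo $7^\ell$.

For an even integer $K>0$, let
$$H=\{h\in\mathbb Z^2:\xi_1h\ge0,\ \xi_2h\ge0,\ \xi_3h\le2K\}.$$
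Taking positive and negative parts in the coordinates $\xi_1,\xi_2$ shows that $H-H=\{h:\max_\xi|\xi h|\le2K\}$. In particular $H$ injects into $(\mathbb Z/3K)^2$.

Any three residues modulo $3K$ have representatives in an interval of length $2K$. Applying this to $0,\xi_1v,\xi_3v$ shows that $H-H$ meets every class $v+3K\mathbb Z^2$.

Now set
$$\Delta=3K7^\ell p,\qquad \Omega_q=\big(Z\cap[0,p)^2\big)+p\,(E_q\times E_q)+7^\ell p\,H.$$
Reducing successively modulo $p$, $7^\ell p$ and $\Delta$ gives (O1). The two covering statements give (O2). For (O3), change only the middle summands, using $E_q-E_q=E_{q'}-E_{q'}$. The description of $H-H$ gives (O4). The constant $C_0$ does not depend on $K$. ∎

**Proof of Theorem B.** Apply Lemma 2 with $Z=\mathbb Z^2$, $p=1$ and $\Delta>C_0$, and put $J=4\Delta$.

For each cell $C$ of each mode $q$, call $\Delta C+\Omega_q$ a *piece*, and put $r(\Delta z+o)=r_q(z)$. These pieces are disjoint by (O1). Make every remaining point a singleton piece. For $x\ne y$, define
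$$d(x,y)=\begin{cases}\lambda^{\min\{r(x),r(y)\}}&\text{if $x,y$ lie in one piece},\\ 1&\text{otherwise.}\end{cases}$$
This is an ultrametric. A Cauchy sequence eventually stays in one piece. The rank is bounded there, so the sequence is eventually constant.

Suppose $x,y$ lie in different pieces. By (O2) and periodicity, a vector in $[1,\Delta]^2$ translates both into the piece of the start cell. Their distance becomes at most $\lambda$.

Suppose instead that $x=\Delta z+o$ and $y=\Delta z'+o'$ lie in one piece. By Proposition 1, the pair $z,z'$ advances by some $s_\xi$ to some mode $q'$. (If (P2) gives a zero step, follow it by the step from (P1).) Take $\sigma$ from (O3). Translation by $\Delta s_\xi+\sigma\in[1,J]^2$ puts $x,y$ in one piece with larger minimum rank, and so multiplies their distance by at most $\lambda$. ∎

## 4. Three maps

We now realize the cell system in $\mathbb Z^3$, replacing each jump by a path with steps $e_1,e_2,e_3$. Flat cells become unions of vertical lines. A pair moves up these lines until it reaches heights set aside for the jump it needs, and then follows the paths that start there.

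### 4.1. Reserved coordinates

**Lemma 3.** *Let $V\subset\mathbb Z$ have period $M_0$ and satisfy $V-V=\mathbb Z$, and let $N,D\ge1$. For every sufficiently large multiple $P$ of $M_0$ there are pairwise disjoint $P$-periodic sets $A_1,B_1,\dots,A_N,B_N\subset V$ such that:*

- *$B_i-A_i=\mathbb Z\setminus P\mathbb Z$ for every $i$;*
- *distinct elements of their union differ by more than $D$, unless one lies in $A_i$ and the other in $B_i$ for the same $i$.*

**Proof.** Mark the residues modulo $P$ independently and uniformly with the $2N+1$ symbols $a_1,b_1,\dots,a_N,b_N$ and "blank". Put $t\in V$ into $A_i$ if it is marked $a_i$ and every other residue within distance $D$ is blank or marked $b_i$. Define $B_i$ symmetrically. Disjointness and the second property are immediate.

Fix $i$ and $u\not\equiv0\pmod P$. At least $P/M_0$ residues $t$ satisfy $t,t+u\in V$. Greedily choose at least $cP$ of them so that the $D$-neighbourhoods of the sets $\{t,t+u\}$ are disjoint, where $c=c(M_0,D)>0$.

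For these $t$, the events "$t\in A_i$ and $t+u\in B_i$" are independent. Each has probability at least $(2N+1)^{-4D-2}$. So the probability that $u\notin B_i-A_i$ is exponentially small in $P$. A union bound over $i$ and $u$ finishes the proof. ∎

Apply Lemma 3 with $V=\mathbb Z$, $N=6$ and $D=1000$. Call the period $M$, and call the six sets $A_i\cup B_i$
$$U_1,U_2,U_3,V_1,V_2,V_3.$$
Each has difference set $\mathbb Z$. Their elements are called **reserved**.

**(R)** *Any $1001$ consecutive integers include at most two reserved ones. If there are two, they lie in the same one of the six sets.*

For $c=1,2,3$, apply Lemma 3 with $V=U_c$, $N=1$ and $D=2M$, using one common period $p$ divisible by $M$. From the resulting sets $A,B$, form $Z_c=(A\times A)\cup(B\times B)\subset U_c\times U_c$. It has two properties.

**(Z1)** *Distinct points of $Z_c$ in the same row or column are more than $2M$ apart.*

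**(Z2)** *$Z_c-Z_c$ contains every vector of which both coordinates, or neither, are divisible by $p$.*

### 4.2. The network

We construct three sets $\mathcal N_1,\mathcal N_2,\mathcal N_3\subset\mathbb Z^3$, with union $\mathcal N$. We describe $\mathcal N_3$, writing $U,V,Z$ for $U_3,V_3,Z_3$ and calling $e_3$ vertical. Each $\mathcal N_c$ is built in the same way from $U_c,V_c,Z_c$, with the coordinates permuted cyclically so that $e_c$ is vertical.

Apply Lemma 2 to $Z$, with $\Delta$ sufficiently large in terms of $M$ and $C_0$.

**Shafts.** For a flat mode $q$, a point $z\in\mathbb Z^2$ and $o\in\Omega_q$, the line $\{\Delta z+o\}\times\mathbb Z$ is a *shaft representing $(q,z)$*.

**Channels.** A *channel* consists of a flat mode $q$, offsets $o^0,o^1\in\Omega_q$, an integer $\gamma\in[0,M)$, a tag "generic" or "special", and one of the following.

- For a *short channel*: a flat mode $q'$, a form $\xi$, and two cosets $Y^0,Y^1$ of $10\mathbb Z^2$, possibly equal.
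- For a *long channel*: a guided mode $g$, with its form $\xi$ and its sets $Y^0,Y^1$.

There are finitely many channels. Apply Lemma 3 to $\mathbb Z$, with $D=\Delta$, to obtain $P$-periodic sets $A_\kappa,B_\kappa$ for all channels $\kappa$. If $\kappa$ is special, replace both sets by the same single residue class modulo $P$ contained in $A_\kappa$.

Choose $t\in[0,M)$ with $t,t+\gamma\in V$. The *starting heights* of $\kappa$ are
$$I^0=t+MA_\kappa,\qquad I^1=t+\gamma+MB_\kappa .$$
These are $MP$-periodic subsets of $V$, and they are either disjoint or equal. Moreover:

**(H1)** *Starting heights of different channels differ by more than $10\Delta$. So do distinct elements of a single $I^i$.*

**(H2)** *With the other data fixed, every integer belongs to $I^1-I^0$ for a suitable choice of $\gamma$ and of the tag.*

Indeed, $I^1-I^0$ equals $\gamma+M(\mathbb Z\setminus P\mathbb Z)$ for a generic channel and $\gamma+MP\mathbb Z$ for a special one.

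The *starting points on side $i\in\{0,1\}$* are
$$W^i=\{\Delta z+o^i:z\in Y^i\}\times I^i.$$
They lie on shafts, and all points of $W^i$ are congruent modulo $M$.

**Patterns.** Each channel has a *pattern*, which is a finite collection of directed paths, called *wires*, based at the origin. We place one translated copy of the pattern at each point of $W^0\cup W^1$.

Choose $\alpha,\beta\in(0,M)$ with $o^i+(\alpha,\beta)\in V\times V$ for both $i$. This is possible because $V-V=\mathbb Z$ and $U\cap V=\emptyset$. Wires are assembled from straight *legs* as follows.

- A *block* is one leg of $M$ steps.
- The *on-ramp* is a leg of $\alpha$ steps $e_1$ followed by a leg of $\beta$ steps $e_2$.
- The *off-ramp* is a leg of $M-\beta$ steps $e_2$ followed by a leg of $M-\alpha$ steps $e_1$.

Write $s=s_\xi=(s_1,s_2)$.

*The pattern of a short channel* has one wire. Take $\sigma$ from (O3) for $o^0,o^1,q'$. The wire consists of the on-ramp, horizontal blocks of total displacement $\Delta s+\sigma-(M,M)$, and the off-ramp. If $I^0=I^1$, we also insert a vertical block between every two consecutive legs. A copy starting on a shaft representing $(q,z)$ ends on a shaft representing $(q',z+s)$.

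*The pattern of a long channel* has four wires, which meet at the *junction*
$$j_0=\big((\alpha,\beta)+\tfrac12\Delta s,\ M\big).$$
A *stair* means $s_1$ blocks in direction $e_1$ followed by $s_2$ blocks in direction $e_2$. Take $\sigma_1,\sigma_2$ from (O3) for $o^0,o^1$ and the modes $g_1,g_2$.

- The *entry wire* runs from the origin to $j_0$. It consists of the on-ramp, $\Delta/(2M)$ stairs and a vertical block.
- The *main wire* runs from $j_0$ to $j_0+(\Delta s,0)$. It consists of $\Delta/M$ stairs.
- The *first exit wire* runs from $j_0$ to $(\Delta s+\sigma_1,2M)$. It consists of an $e_2$-block, a vertical block, horizontal blocks and the off-ramp.
- The *second exit wire* runs from $j_0$ to $(\Delta s+\sigma_2,3M)$. It consists of two vertical blocks, horizontal blocks and the off-ramp.

In each exit wire the horizontal blocks have total displacement $\frac12\Delta s+O(1)\in M\mathbb Z^2$, where $O(1)$ is independent of $\Delta$. Since $s$ has positive entries, we can choose them to be stairs followed by $O(1)$ blocks. Hence $|\xi|\le C_1$ on the horizontal projection of the whole pattern, with $C_1$ independent of $\Delta$.

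Consider the copy that starts on a shaft representing $(q,z)$. We say that its junction *represents $(g,z+s)$*. Its main wire ends at the junction of the same channel representing $(g,z+2s)$, which exists because $Y^i+s=Y^i$. Its exit wires end on shafts representing $(g_1,z+s)$ and $(g_2,z+s)$.

Let $\mathcal N_3$ be the union of all shafts and all copies of wires. Shaft points and junctions are called **nodes**. Every pattern has heights in $[0,9\Delta]$. The construction and (R) give the following facts.

**(L1)** *Every leg has length between $1000$ and $M$. The two constant coordinates of a leg or shaft lie in $U\cup V$.*

**(L2)** *Legs in direction $e_2$ or $e_3$ have first coordinate in $V$. Legs in direction $e_1$ have second coordinate in $V$, except for the first leg of an on-ramp and the last leg of an off-ramp.*

**(L3)** *Fix a channel, a side and a coordinate. The constant values of this coordinate on the legs lie in at most one residue class modulo $M$ in $U$, and at most one in $V$.*

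**Lemma 4.** *The three networks are disjoint. An interior point of a wire is not a node and lies on no other wire. Junctions of different copies are distinct and do not lie on shafts.*

**Proof.** By (L1), every point of $\mathcal N_c$ has at least two coordinates in $U_c\cup V_c$. So the networks are disjoint.

Work in $\mathcal N_3$. By (L2), a junction or an interior point of a wire either has a horizontal coordinate in $V$, or lies at positive distance at most $M$ from a shaft in the same row. By (Z1), it is not on a shaft.

By (H1), wires of different channels are disjoint. It remains to consider a single channel.

*Short channel with $I^0\cap I^1=\emptyset$.* The wires are horizontal. Two copies that meet have the same height, and hence belong to the same side. Their starting points then differ by an element of $10\Delta\mathbb Z^2$. Since the pattern lies in $[0,4\Delta]^2$, the copies coincide.

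*Short channel with $I^0=I^1$.* Two copies that meet have the same starting height, by (H1). At any one height, the pattern consists of a single point or a single horizontal leg. So the starting points differ by an axis-parallel vector of length at most $M$. By (Z1), they coincide.

*Long channel.* Consider copies starting above $\Delta z+o$ and $\Delta z'+o'$. If $\xi z\ne\xi z'$, then (O4) shows that the $\xi$-values of these starting points differ by at least $\Delta/3-C_0>2C_1$. So the copies are disjoint.

If $\xi z=\xi z'$, the copies belong to the same side. By (H1), they can meet only if their starting heights agree. It therefore suffices to examine the translates of one pattern by multiples of $(\Delta s,0)$.

The entry wires have disjoint ranges of $x_1+x_2$, and they stay below height $M$ until their endpoints. The main wires concatenate to a single directed path at height $M$. This path leaves each junction in direction $e_1$, so it meets the initial $e_2$-block of a first exit wire only at that junction. All the remaining parts of the exit wires lie above height $M$.

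The exit wires from different junctions have disjoint ranges of $x_1+x_2$. Finally, consider the two exit wires from one junction. The second stays directly above the junction until height $3M$. The first leaves that vertical line at once and never rises above $2M$. So they meet only at the junction. ∎

### 4.3. Pieces and ranks

Let $\Lambda$ be an integer larger than the length of every wire. In each network define the following *ranked pieces*.

- For a flat cell $C$ of mode $q$, take the union of the shafts representing $(q,z)$ with $z\in C$.
- For a guided cell $C$ of mode $g$ and a long channel with guided mode $g$, take the junctions of that channel representing $(g,z)$ with $z\in C$.
- Fix a channel, a wire of its pattern, an integer $t$ strictly between $0$ and the length of that wire, and a piece $\Pi$ of one of the first two kinds. Take the points that lie $t$ steps before the end on those copies of the wire which end in $\Pi$.

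In these pieces, a node representing $(q,z)$ has rank $r=\Lambda r_q(z)$. A point $t$ steps before the end of its wire has the rank of the endpoint minus $t$. Ranks are positive integers. They are bounded on each piece, and constant on pieces made of shafts.

By Lemma 4 and (O1), these pieces are disjoint. Make every remaining point of $\mathbb Z^3$ a singleton piece.

**Lemma 5.** *Let $x,y$ lie in one ranked piece of $\mathcal N_3$. There are $\omega\in[0,MP)$ and $i\in\{1,2,3\}$ such that translation by $\omega e_3+e_i$ puts both points in one ranked piece with larger minimum rank. Unless the piece consists of shafts, one can take $\omega=0$.*

**Proof.** For interior points of wires, take the next step along the wire. Both ranks increase by one.

For two junctions, use (P2) to choose the main wire or one of the exit wires. The two copies of that wire end in one piece, with minimum rank larger by at least $\Lambda$. So the first step along them already increases the minimum rank.

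Now let $x=(\Delta z+o^0,h)$ and $y=(\Delta z'+o^1,h')$ lie on shafts of mode $q$, and apply (P1) to $z,z'$. If the new mode is guided, name the points so that $z$ is the leader.

Choose a channel with mode $q$, offsets $o^0,o^1$, the new mode and form given by (P1), and
$$z\in Y^0,\qquad z'\in Y^1,\qquad h'-h\in I^1-I^0.$$
The last condition can be met by (H2). There is then $\omega\in[0,MP)$ with $h+\omega\in I^0$ and $h'+\omega\in I^1$.

After $\omega$ vertical steps, both points are starting points of this channel. The wires starting there end in one piece, with minimum rank larger by at least $\Lambda$. Take their first step, which is $e_1$. ∎

The same holds in the other two networks. Let $\omega(x,y)$ be the least admissible value of $\omega$. It is symmetric and uniformly bounded. If it is positive, one vertical step lowers it by one and preserves the piece and the rank.

### 4.4. Bringing two points into one piece

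Pieces will have arbitrarily small diameter, so we want the distance between points of different pieces to depend only on their pieces. This leads to a game.

In each round, an adversary may replace each of two points by any point of its piece. The player then chooses $i$, and both points are translated by $e_i$. The player wins when the two points lie in one piece. Points outside $\mathcal N$ form singleton pieces, so the adversary cannot move them.

Call a point **clear** if none of its coordinates is reserved. By (L1), a point with at least two unreserved coordinates lies outside $\mathcal N$.

**Lemma 6.** *The player can force a chosen one of the points to become clear within $25$ rounds.*

**Proof.** Replacement takes shaft points to shaft points and junctions to junctions. For an interior point of a wire, it preserves the channel, the wire of the pattern and the position on that wire. We treat five situations, each as it stands after the adversary's replacement. In the first four we may assume the network is $\mathcal N_3$.

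*(a) The point $x$ lies on a leg in direction $e_i$, and $x_i$ is unreserved. Then four rounds suffice.*

Let $j,k$ be the other two indices. We claim that $x+e_j$ and $x+e_k$ are not both in $\mathcal N$.

Suppose they are. Since $x_i$ is unreserved, each lies on a leg or shaft parallel to $e_i$. By (R), its two constant coordinates lie in the same reserved sets as those of $x$. So it lies in $\mathcal N_3$. It is not on a shaft, by (L2), and it belongs to the same channel as $x$, by (H1).

Two of the three points $x$, $x+e_j$, $x+e_k$ therefore belong to the same side. These two differ by exactly one in a constant coordinate, with both values in the same reserved set. This contradicts (L3) and proves the claim.

Say $x+e_j\notin\mathcal N$. Move along $e_j$ until that coordinate is unreserved, and then do the same along $e_k$. By (R), each stage takes at most two steps. Every point visited after $x+e_j$ has two unreserved coordinates, so the adversary cannot interfere.

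*(b) The point is interior to a wire, with at least five steps left on its leg. Then eight rounds suffice.*

Follow the leg. On each of the two sides, the position on the wire determines the moving coordinate modulo $M$. By (R), that coordinate is reserved at no more than two of five consecutive positions. So at one of these five positions it is unreserved for both sides, and (a) applies there.

*(c) The point $x$ lies on a shaft. Then fourteen rounds suffice.*

Move along $e_1$, then $e_3$, then $e_2$, each time until that coordinate is unreserved. This takes at most six steps. If the path does not meet $\mathcal N$ again, we are done.

Otherwise let $y$ be the first point after $x$ at which it does. Points in the last stage have two unreserved coordinates. Hence $y_2=x_2\in U$ and $y_1\in\{x_1+1,x_1+2\}$. By (R), $y_1$ lies in $U$ or is unreserved, so $y\in\mathcal N_3$.

By (L2), $y$ lies on a shaft, on the first leg of an on-ramp, or on the last leg of an off-ramp. By (Z1), the shaft involved is the one through $x$. Since $y_1>x_1$, the point $y$ is one or two steps along an on-ramp, and (b) applies.

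*(d) The point is any other point of $\mathcal N$. Then nineteen rounds suffice.*

Follow its wire, taking the main wire at a junction. Within five steps we reach situation (b) or (c).

*(e) The point lies outside $\mathcal N$.*

Move along each axis in turn until that coordinate is unreserved. Within six steps the point is clear or enters $\mathcal N$, where one of the previous cases applies. ∎

**Lemma 7.** *The player can win from every position within a uniformly bounded number of rounds.*

**Proof.** First make $y$ clear, using Lemma 6.

By (R) and periodicity, every interval of length $M$ contains the start of a run of $26$ unreserved integers. Move along each axis in turn until the corresponding coordinate of $y$ starts such a run. Throughout, $y$ has two unreserved coordinates and cannot be replaced.

Now make $x$ clear in at most $25$ rounds. The point $y$ stays clear, so both points are now clear.

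Among the three coordinates of $y-x$, there are two such that both or neither are divisible by $p$. Suppose these are the first two; otherwise use $\mathcal N_1$ or $\mathcal N_2$. By (Z2) and (O2), there is a horizontal translation $w\in[1,\Delta]^2$ that takes both points into the piece of the start cell in $\mathcal N_3$.

Write $w_2=Mt+b$ with $t\ge0$ and $1\le b\le M$. Take $Mt$ steps $e_2$, then $w_1$ steps $e_1$, then $b$ steps $e_2$.

On the first two stretches, each point has two unreserved coordinates. On the last stretch, each has first coordinate in $U$ and third coordinate unreserved. By (L1) and (L2), such a point can lie in $\mathcal N$ only if it is on a shaft of $\mathcal N_3$. By (Z1), this happens only at the end of the stretch. So the adversary cannot interfere, and the player wins. ∎

For $x,y$ in different pieces, let $\Theta(x,y)\ge1$ be the least number of rounds in which the player can force a win. It is symmetric and bounded, and it depends only on the two pieces. The adversary may decline to move. Hence some step $e_i$ either puts $x,y$ in one piece or lowers $\Theta$.

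### 4.5. Proof of Theorem A

Let $T\ge1$ bound both $\omega$ and $\Theta$, and put $\lambda=2^{-1/T}\in[\frac12,1)$. For $x\ne y$, define
$$d(x,y)=\begin{cases}4^{-\min\{r(x),r(y)\}}\,\lambda^{-\omega(x,y)}&\text{if $x,y$ lie in one piece},\\ \lambda^{-\Theta(x,y)}&\text{otherwise.}\end{cases}$$
Distances within a piece are at most $\frac12$. Distances between different pieces lie in $[1,2]$.

*The triangle inequality.* Take three distinct points.

- If they lie in three different pieces, all three distances are in $[1,2]$.
- If exactly two share a piece, the two larger distances are equal.
- If all lie in one piece made of shafts, of rank $r$, all three distances are in $[4^{-r},2\cdot4^{-r}]$.
- If all lie in any other piece, then $\omega=0$, and $d$ is an ultrametric on that piece.

So $d$ is a metric.

*Cauchy sequences.* A Cauchy sequence eventually stays in one piece. Nonzero distances in that piece are bounded below, so the sequence is eventually constant.

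*Contractivity.* Let $x\ne y$.

If they lie in different pieces, some step lowers $\Theta$ or makes their distance at most $\frac12\le\lambda\,d(x,y)$.

If they lie in one piece and $\omega(x,y)>0$, the vertical step of their network multiplies their distance by $\lambda$.

If they lie in one piece with $\omega(x,y)=0$ and minimum rank $r$, Lemma 5 gives a step after which their distance is at most
$$2\cdot4^{-r-1}=\tfrac12d(x,y)\le\lambda\,d(x,y).$$

In every case $d(x+e_i,y+e_i)\le\lambda\,d(x,y)$ for some $i$. ∎

## 5. Lipschitz maps

**Proof of Theorem C.** Let the family be $\lambda$-contractive, and let $L\ge1$ be a common Lipschitz constant. Write $f^a=f_1^{a_1}\cdots f_n^{a_n}$ for $a\in\mathbb Z_{\ge0}^n$, and put $\rho(x)=\max_id(x,f_ix)$.

As observed by Austin [2], contracting the pair $x,y$ and applying the triangle inequality gives
$$(1-\lambda)\,d(x,y)\le\rho(x)+\rho(y).$$
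This proves uniqueness. It also shows that a sequence along which $\rho\to0$ is Cauchy, and its limit is then a common fixed point. So it suffices to find such a sequence.

*Step 1: finitely many directions suffice.* Choose $N$ with $L^n\lambda^N\le\frac12$, and put $B=\{0,\dots,N\}^n$.

Given $x,y$ and $t\ge1$, contract the pair $Nt$ times. This gives $a$ with $\sum a_i=Nt$ and $d(f^ax,f^ay)\le\lambda^{Nt}d(x,y)$. Round each $a_i$ up to a multiple of $t$. This applies at most $nt$ further maps, so
$$d(f^{tb}x,f^{tb}y)\le2^{-t}d(x,y)\qquad\text{for some }b\in B.\tag{3}$$
The set $B$ does not depend on $t$.

*Step 2: approximately finite orbits.* Fix $x_0\in X$. Consider the vectors $v=(1,k,\dots,k^{n-1})$ for $1\le k\le n|B|$. Any $n$ of them are linearly independent.

Apply (3) to each pair $x_0,f^vx_0$. For each $t$, some $b_t\in B$ serves at least $n$ of these pairs. Pass to an infinite set of $t$ on which the same vectors $v_1,\dots,v_n$ are served, and put $y_t=f^{tb_t}x_0$. By commutativity,
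$$d(y_t,f^{v_i}y_t)\to0\qquad(1\le i\le n).$$

Write $a\sim a'$ if $d(f^ay_t,f^{a'}y_t)\to0$. This is an equivalence relation on $\mathbb Z_{\ge0}^n$. Since the maps are Lipschitz, it is preserved by adding the same vector to both sides. As each $v_i\sim0$, we get $a\sim a'$ whenever $a-a'$ lies in the lattice generated by the $v_i$. This lattice contains $D\mathbb Z^n$ for some $D\ge1$.

Let $G=(\mathbb Z/D)^n$. For $a\in G$ put $z_t(a)=f^{\bar a}y_t$, where $\bar a\in[0,D)^n$ represents $a$. We have shown that
$$\varepsilon_t:=\max_{a,i}\,d\big(f_iz_t(a),z_t(a+e_i)\big)\longrightarrow0.$$

*Step 3: these orbits collapse.* Fix $j$, and put $\varphi_t(a)=d(z_t(a),z_t(a+e_j))$. For every $a\in G$,
$$\varphi_t(a+e_i)\le\lambda\varphi_t(a)+2\varepsilon_t\quad\text{for some }i,$$
and
$$\varphi_t(a+e_i)\le L\varphi_t(a)+2\varepsilon_t\quad\text{for all }i.$$
Applying the first inequality at a minimum of $\varphi_t$ gives $\min\varphi_t\le2\varepsilon_t/(1-\lambda)$.

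From any element of $G$ one can reach $0$ in at most $nD$ steps $e_i$. The second inequality therefore gives $\varphi_t(0)\le C\varepsilon_t$, with $C$ independent of $t$. Hence
$$d(y_t,f_jy_t)\le\varphi_t(0)+\varepsilon_t\to0$$
for every $j$. Thus $\rho(y_t)\to0$, as required. ∎
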